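\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Conventions and notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Isometric immersions by development]
{Isometric immersions into homogeneous $3$-manifolds by development of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Daniel's fundamental theorem for surfaces in the
homogeneous $3$-manifolds with $4$-dimensional isometry group. The
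compatibility equations are read as the structure equations of a connection
with torsion. The immersion is then obtained by developing curves, and its
existence reduces to uniqueness for a linear ordinary differential equation.
The proof is global, treats all these manifolds at once, products included,
and uses neither a model of the ambient space nor the Frobenius theorem.
\end{abstract}

\maketitle

\section{Introduction}

When do a metric and a field of symmetric operators on a surface come from an
immersion into a given Riemannian $3$-manifold? For a simply connected
surface and a space form, Bonnet's theorem answers that this happens exactly
when the Gauss and Codazzi equations hold. In other manifolds these equations
depend on the position of the tangent plane, so more data must be prescribed.

Daniel \cite{daniel} solved the problem for the simply connected homogeneous
$3$-manifolds $\E$ whose isometry group has dimension $4$. These are the
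products $\mathbb{S}^2\times\R$ and $\mathbb{H}^2\times\R$, the Berger
spheres, the Heisenberg group and the universal cover of
$\mathrm{PSL}_2(\R)$. Each of them fibers over a surface of constant
curvature $\kappa$, and the unit vertical field $\xi$ satisfies
$\bar\nabla_X\xi=\tau X\times\xi$ for a constant $\tau$, the bundle
curvature. Along an oriented surface with unit normal $N$ one writes
$\xi=T+\nu N$ with $T$ tangent. Let $\nabla$, $K$, $S$ and $J$ be the
Riemannian connection, the curvature, the shape operator and the rotation by
$\frac\pi2$ of the surface. The \emph{compatibility equations} are
\begin{gather}
K=\det S+\tau^2+(\kappa-4\tau^2)\nu^2,\label{gauss}\\
\nabla_XSY-\nabla_YSX-S[X,Y]
=(\kappa-4\tau^2)\nu(\langle Y,T\rangle X-\langle X,T\rangle Y),
\label{codazzi}\\
\nabla_XT=\nu(SX-\tau JX),\qquad
\rmd\nu(X)+\langle SX-\tau JX,T\rangle=0,\label{vertical}
\end{gather}
for all tangent vector fields $X$ and $Y$. We give a new proof of the
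following result.

\begin{thmintro}[Daniel; see theorem \ref{main}]
On a simply connected oriented Riemannian surface, data $(S,T,\nu)$ with $S$
symmetric and $\|T\|^2+\nu^2=1$ are induced by an isometric immersion into
$\E$ if and only if they satisfy \eqref{gauss}--\eqref{vertical}. They
determine the immersion up to an isometry of $\E$ that keeps the orientation
of the fibers and that of the base.
\end{thmintro}

The proof in \cite{daniel} follows the moving frame method of Tenenblat
\cite{tenenblat}. It applies the Frobenius theorem twice, checking
involutivity by matrix computations and in coordinate models, and then
extends the local solution. The case $\tau=0$ is taken from \cite{product}.
The version of Castro, Manzano and Santiago \cite{cms}, which includes
Lorentzian spaces, also integrates twice and relies on earlier theorems for
the products. Bayard, Roth and Zavala Jim\'enez \cite{brz} proved a
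fundamental theorem in metric Lie groups by means of spinors; this class does
not contain $\mathbb{S}^2\times\R$. A uniform treatment is due to Piccione
and Tausk \cite{pt}. It rests on a general immersion theorem for
$G$-structures, obtained from the theory of inner torsion, the Frobenius
theorem on a frame bundle and a globalization principle for presheaves.

Our proof consists of three short computations. We replace $\bar\nabla$ by
the connection $\bar D_XY=\bar\nabla_XY-\tau X\times Y$. It makes $\xi$
parallel, so its curvature is the differential of a single $1$-form
(proposition \ref{ambient}), and the Riemann tensor of $\E$ is never needed.
Next, the compatibility equations say precisely that the analogous connection
built from $S$ obeys the same identities as $\bar D$ (proposition
\ref{surface}). Finally, each path of the surface can be developed into $\E$.
When the path varies, the two quantities that have to vanish solve a
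homogeneous linear differential equation with zero initial value (lemma
\ref{variation}). This gives the immersion directly on the whole surface,
with no distinction of cases and no local solutions to patch together.

The tools have a history. The connection $\bar D$ is the canonical connection
of $\E$ as a naturally reductive space (see \cite{tv,aff}). Developing curves
is the idea behind the Cartan--Ambrose--Hicks theorem \cite{ambrose,hicks};
Yu \cite{yu} applied it, with Riemannian connections, to immersions with
prescribed second fundamental form. The statement of proposition
\ref{integration} is a special case of the theorem of Eschenburg and Tribuzy
\cite{et} on maps into spaces with parallel torsion and curvature. Our
contribution is to combine these ideas so that the whole of Daniel's theorem,
integration included, has a brief direct proof. No result of these papers is
used.

\begin{notation}
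Manifolds are connected and all objects are smooth. The curvature of a
connection $D$ is $R(X,Y)=D_XD_Y-D_YD_X-D_{[X,Y]}$; this sign is opposite to
that of \cite{daniel}, which does not affect \eqref{gauss}--\eqref{vertical}.
The vector product of an oriented Euclidean $3$-space is denoted by $\times$.
The normal of an isometric immersion $f$ of an oriented surface is
$N=\rmd f(e_1)\times\rmd f(e_2)$, where $(e_1,e_2)$ is a direct orthonormal
frame.
\end{notation}

\section{The homogeneous $3$-manifolds and their canonical connection}

We only need the standard description of $\E$, by which $\xi$, $\kappa$ and
$\tau$ are defined (see \cite{scott} for these geometries). The manifold $\E$
is complete, simply connected and oriented. There is a Riemannian submersion
$\pi:\E\to\M^2(\kappa)$ onto the simply connected space form of curvature
$\kappa$, whose fibers are the orbits of a unit Killing field $\xi$. The
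Riemannian connection of $\E$ satisfies $\bar\nabla_X\xi=\tau X\times\xi$.

We orient the base so that the horizontal lift $(E_1,E_2)$ of a direct frame
gives a direct frame $(E_1,E_2,\xi)$. Thus an isometry preserving $\xi$ and
the orientation of $\E$ keeps the orientation of the fibers and that of the
base.

The \emph{canonical connection} is the metric connection
$$\bar D_XY=\bar\nabla_XY-\tau X\times Y.$$
We denote its curvature by $\bar R$.

\begin{prop}\label{ambient}
We have $\bar D\xi=0$ and, for all vector fields $X,Y,Z$ on $\E$,
\begin{gather*}
\bar D_XY-\bar D_YX-[X,Y]=-2\tau X\times Y,\\
\bar R(X,Y)Z=-(\kappa-4\tau^2)\langle X\times Y,\xi\rangle\,\xi\times Z.
\end{gather*}
\end{prop}

\begin{proof}
The first two identities are immediate. Let $\eta=\langle\xi,\cdot\rangle$,
and let $\omega(X,Y)=\langle X\times Y,\xi\rangle$ be the pull-back of the
area form of the base. Then
$$\rmd\eta(X,Y)=\langle\xi,\bar D_XY-\bar D_YX-[X,Y]\rangle
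=-2\tau\omega(X,Y).$$

Let $(E_1,E_2)$ be the horizontal lift of a local direct orthonormal frame
$(\varepsilon_1,\varepsilon_2)$ of the base. Let $\rho$ be the pull-back of
the Riemannian connection form
$\langle\nabla\varepsilon_1,\varepsilon_2\rangle$, so that
$\rmd\rho=-\kappa\omega$. Since $\bar D$ is metric and $\bar D\xi=0$, we have
$\bar D_XE_1=\alpha(X)E_2$ and $\bar D_XE_2=-\alpha(X)E_1$ for some $1$-form
$\alpha$. Hence
$$\bar R(X,Y)Z=\rmd\alpha(X,Y)\,\xi\times Z.$$
For horizontal $X$ we have
$\alpha(X)=\langle\bar\nabla_XE_1,E_2\rangle=\rho(X)$, because $\pi$ is a
Riemannian submersion (compare the Koszul formulas of $\E$ and of the base).
The flow of $\xi$ preserves $E_1$, so $[\xi,E_1]=0$ and
$\bar D_\xi E_1=\bar D_{E_1}\xi-2\tau\xi\times E_1=-2\tau E_2$. Therefore
$\alpha=\rho-2\tau\eta$, and $\rmd\alpha=-(\kappa-4\tau^2)\omega$.
\end{proof}

\section{Preliminaries}

\subsection{The structure equations}

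A \emph{triple} $(F,D,\zeta)$ over a manifold $\cW$ consists of an oriented
Euclidean vector bundle $F$ of rank $3$ containing $\rmT\cW$ as a subbundle,
a metric connection $D$ on $F$, and a unit section $\zeta$ of $F$. We denote
the curvature of $D$ by $R$.

\begin{defn}
The triple satisfies the \emph{structure equations} if, for all vector fields
$X,Y$ on $\cW$ and all sections $Z$ of $F$,
\begin{gather}
D\zeta=0,\label{parallel}\\
D_XY-D_YX-[X,Y]=-2\tau X\times Y,\label{torsion}\\
R(X,Y)Z=-(\kappa-4\tau^2)\langle X\times Y,\zeta\rangle\,\zeta\times Z.
\label{curvature}
\end{gather}
\end{defn}

By proposition \ref{ambient}, the triple $(\rmT\E,\bar D,\xi)$ satisfies
them.

A linear map $\Phi:F_y\to\rmT_x\E$ is \emph{adapted} if it is a direct
isometry and $\Phi\zeta=\xi$. Such a map preserves vector products. So, by
proposition \ref{ambient}, for any adapted $\Phi$ equation \eqref{curvature}
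at $y$ is equivalent to
\begin{equation}\label{intertwine}
\Phi R(X,Y)=\bar R(\Phi X,\Phi Y)\Phi\qquad(X,Y\in\rmT_y\cW).
\end{equation}

We keep the letters $D$ and $\bar D$ for pulled-back connections, and we
differentiate a field $\Phi$ of linear maps from $F$ to $\rmT\E$ by the usual
rule $(D\Phi)Z=\bar D(\Phi Z)-\Phi DZ$.

\begin{defn}
A \emph{realization} of a triple is a map $f:\cW\to\E$ together with a field
of adapted maps $\Phi_y:F_y\to\rmT_{f(y)}\E$ such that
$$\rmd f=\Phi|_{\rmT\cW},\qquad D\Phi=0.$$
\end{defn}

\subsection{The compatibility equations for surfaces}\label{surfaces}

Let $\cV$ be an oriented Riemannian surface with a field $S$ of symmetric
operators, a vector field $T$ and a function $\nu$ such that
$\|T\|^2+\nu^2=1$. Let $F=\rmT\cV\oplus\R n$ be the orthogonal sum of
$\rmT\cV$ and a trivial line bundle with unit section $n$. We orient it so
that, for tangent $X$ and $Y$,
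$$X\times Y=\langle JX,Y\rangle n,\qquad X\times n=-JX.$$
We set $A=S-\tau J$ and define a triple over $\cV$ by
\begin{equation}\label{defD}
D_XY=\nabla_XY+\langle AX,Y\rangle n,\qquad D_Xn=-AX,\qquad\zeta=T+\nu n.
\end{equation}

\begin{prop}\label{surface}
This triple always satisfies \eqref{torsion}. Equation \eqref{parallel} is
equivalent to \eqref{vertical}, and equation \eqref{curvature} is equivalent
to \eqref{gauss} and \eqref{codazzi} together.
\end{prop}

\begin{proof}
The first two claims follow from
$\langle AX,Y\rangle-\langle AY,X\rangle=-2\tau\langle JX,Y\rangle$ and
$$D_X\zeta=(\nabla_XT-\nu AX)+(\rmd\nu(X)+\langle AX,T\rangle)n.$$

It is enough to test \eqref{codazzi} and \eqref{curvature} on a direct
orthonormal frame $(X,Y)=(e_1,e_2)$. Then \eqref{curvature} reads
$R(e_1,e_2)=Q$, where $QZ=-(\kappa-4\tau^2)\nu\,\zeta\times Z$. Both
operators are skew-symmetric, so they are determined by their value at $n$
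and by the $e_1$-component of their value at $e_2$. From \eqref{defD} and
$\nabla J=0$ we get
\begin{align*}
\langle R(e_1,e_2)e_2,e_1\rangle&=K-\det A=K-\det S-\tau^2,\\
R(e_1,e_2)n&=-(\nabla_{e_1}Se_2-\nabla_{e_2}Se_1-S[e_1,e_2]).
\end{align*}
On the other side,
$$\langle Qe_2,e_1\rangle=(\kappa-4\tau^2)\nu^2,\qquad
Qn=(\kappa-4\tau^2)\nu JT.$$
As $-JT=\langle e_2,T\rangle e_1-\langle e_1,T\rangle e_2$, the two
comparisons are exactly \eqref{gauss} and \eqref{codazzi}.
\end{proof}

\subsection{Immersions and realizations}

We say that a map $f:\cV\to\E$ \emph{induces} $(S,T,\nu)$ if it is an
isometric immersion, its shape operator $-\bar\nabla N$ is
$\rmd f\circ S\circ\rmd f^{-1}$, and $\xi=\rmd f(T)+\nu N$.

\begin{lemma}\label{dictionary}
A map $f:\cV\to\E$ induces $(S,T,\nu)$ if and only if it is part of a
realization $(f,\Phi)$ of the triple \eqref{defD}.
\end{lemma}

\begin{proof}
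The differential $\rmd f$ extends to a field $\Phi$ of adapted maps if and
only if $f$ is an isometric immersion with $\xi=\rmd f(T)+\nu N$, and then
$\Phi n=N$. In that case let $S'$ be the shape operator of $f$, read on
$\cV$. The Gauss and Weingarten formulas give
\begin{align*}
\bar D_X(\Phi Y)&=\Phi\bigl(\nabla_XY+\langle S'X-\tau JX,Y\rangle n\bigr),\\
\bar D_X(\Phi n)&=-\Phi(S'X-\tau JX).
\end{align*}
Comparing with \eqref{defD}, we see that $D\Phi=0$ if and only if $S'=S$.
\end{proof}

\section{Isometric immersions of surfaces into $\E$}

\begin{thm}[Daniel \cite{daniel}]\label{main}
Let $\cV$ be a simply connected oriented Riemannian surface, and let
$(S,T,\nu)$ be as in section \ref{surfaces}. Some map $f:\cV\to\E$ induces
$(S,T,\nu)$ if and only if \eqref{gauss}, \eqref{codazzi} and
\eqref{vertical} hold. If $f$ and $\tilde f$ are two such maps, then
$\tilde f=h\circ f$ for an isometry $h$ of $\E$ that keeps the orientation of
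the fibers and that of the base.
\end{thm}

To prepare the proof, consider a triple $(F,D,\zeta)$ over a manifold $\cW$
that satisfies the structure equations. We shall take $\cW=\cV$ to obtain
$f$, and $\cW=\E$ to obtain $h$. Fix $y_0\in\cW$, $x_0\in\E$ and an adapted
map $\Phi_0:F_{y_0}\to\rmT_{x_0}\E$.

Let $\gamma:[0,1]\to\cW$ be a path starting at $y_0$. Its \emph{development}
is the path $x$ in $\E$, with the adapted maps
$\Phi(t):F_{\gamma(t)}\to\rmT_{x(t)}\E$, defined by
\begin{equation}\label{development}
x_t=\Phi\gamma_t,\qquad D_t\Phi=0,\qquad (x,\Phi)(0)=(x_0,\Phi_0),
\end{equation}
where $x_t$ and $\gamma_t$ are the velocities.

To see that it exists and is unique, take a parallel direct orthonormal frame
$(u_1,u_2,u_3=\zeta)$ of $F$ along $\gamma$, as \eqref{parallel} allows.
Write $\gamma_t=\sum a_i(t)u_i$ and $U_i=\Phi u_i$. Then \eqref{development}
becomes the ordinary differential equation
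$$x_t=\sum a_i(t)U_i,\qquad\bar D_tU_i=0$$
on the bundle of direct orthonormal frames of $\E$. Since $\bar D\xi=0$, the
equality $U_3=\xi$ persists, so $\Phi$ stays adapted. Since $x$ has bounded
speed and $\E$ is complete, the solution stays in a compact set, so it is
defined on all of $[0,1]$. It depends smoothly on parameters if $\gamma$
does.

\begin{lemma}\label{variation}
Let $\gamma(s,t)$ be a smooth family of paths with $\gamma(s,0)=y_0$, and let
$(x,\Phi)(s,\cdot)$ be the development of $\gamma(s,\cdot)$. Then
$$x_s=\Phi\gamma_s,\qquad D_s\Phi=0.$$
\end{lemma}

\begin{proof}
Set $w=x_s-\Phi\gamma_s$ and $\Psi=D_s\Phi$. The torsion identities of $D$
and $\bar D$, pulled back by $\gamma$ and $x$, read
$$D_t\gamma_s=D_s\gamma_t-2\tau\gamma_t\times\gamma_s,\qquad
\bar D_tx_s=\bar D_sx_t-2\tau x_t\times x_s.$$
Together with \eqref{development} they give
\begin{align*}
\bar D_tx_s&=\Psi\gamma_t+\Phi D_s\gamma_t-2\tau x_t\times x_s,\\
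\bar D_t(\Phi\gamma_s)&=\Phi D_s\gamma_t-2\tau x_t\times\Phi\gamma_s.
\end{align*}
Next, by $D_t\Phi=0$, the definition of curvature and \eqref{intertwine},
\begin{align*}
D_t\Psi=D_tD_s\Phi-D_sD_t\Phi
&=\bar R(x_t,x_s)\Phi-\Phi R(\gamma_t,\gamma_s)\\
&=\bar R(x_t,x_s)\Phi-\bar R(x_t,\Phi\gamma_s)\Phi.
\end{align*}
We have obtained
$$\bar D_tw=\Psi\gamma_t-2\tau x_t\times w,\qquad
D_t\Psi=\bar R(x_t,w)\Phi.$$
For each $s$ this is a homogeneous linear differential equation in
$(w,\Psi)$. At $t=0$ both $w$ and $\Psi$ vanish, because there $\gamma$, $x$
and $\Phi$ do not depend on $s$. Hence they vanish for all $t$.
\end{proof}

\begin{prop}\label{integration}
If $\cW$ is simply connected, then the triple has exactly one realization
$(f,\Phi)$ with $f(y_0)=x_0$ and $\Phi_{y_0}=\Phi_0$.
\end{prop}

\begin{proof}
Along any path starting at $y_0$, such a realization solves
\eqref{development}. This proves uniqueness.

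For existence, define $(f(y),\Phi_y)$ as the final value of the development
of a path from $y_0$ to $y$. Any two such paths are joined by a smooth
homotopy $\gamma(s,t)$ with fixed ends. At $t=1$ we have $\gamma_s=0$, so
lemma \ref{variation} shows first that $x(s,1)$ is constant, and then that
$\Phi(s,1)$ is constant. Thus $(f,\Phi)$ is well defined.

Near any point of $\cW$ we can choose paths $\gamma^y$ from $y_0$ to $y$
depending smoothly on $y$, by moving the end of one path inside a chart.
Hence $f$ and $\Phi$ are smooth. For a curve $y(s)$ in this neighbourhood,
lemma \ref{variation} applied to $\gamma^{y(s)}(t)$ gives, at $t=1$,
$$\rmd f(y')=\Phi y',\qquad D_{y'}\Phi=0.$$
So $(f,\Phi)$ is a realization.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We use the triple \eqref{defD} over $\cV$.

Suppose that $f$ induces $(S,T,\nu)$, and let $(f,\Phi)$ be the realization
given by lemma \ref{dictionary}. Then $\Phi$ identifies $D$ with the
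pull-back of $\bar D$, and $\zeta$ with $\xi$. So \eqref{parallel} and
\eqref{intertwine} hold, and therefore so does \eqref{curvature}. Proposition
\ref{surface} gives the compatibility equations.

Conversely, suppose that the compatibility equations hold. The triple
satisfies the structure equations by proposition \ref{surface}, so it has a
realization $(f,\Phi)$ by proposition \ref{integration}. By lemma
\ref{dictionary}, $f$ induces $(S,T,\nu)$.

Finally, let $f$ and $\tilde f$ both induce $(S,T,\nu)$, with realizations
$(f,\Phi)$ and $(\tilde f,\tilde\Phi)$, and set
$L=\tilde\Phi_{y_0}\Phi_{y_0}^{-1}$ for some $y_0\in\cV$. Proposition
\ref{integration}, applied to $(\rmT\E,\bar D,\xi)$, gives realizations
$(h,\rmd h)$ and $(k,\rmd k)$ with initial maps $L$ and $L^{-1}$. Composing
any realization with one of these gives a realization. By the uniqueness in
proposition \ref{integration}, we get $k\circ h=h\circ k=\mathrm{id}$ and
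$h\circ f=\tilde f$. Since $\rmd h$ is adapted at every point, $h$ is an
isometry preserving $\xi$ and the orientation of $\E$, hence the orientations
of the fibers and of the base.
\end{proof}

\begin{rem}
The condition $\kappa\neq4\tau^2$, which holds when the isometry group has
dimension $4$, was never used. The theorem is therefore also true for $\R^3$
with a constant unit field and for a round $3$-sphere with a Hopf field.
\end{rem}

\begin{thebibliography}{CMS25}

\bibitem[AFF15]{aff}
I.~Agricola, A.~C. Ferreira and T.~Friedrich,
\emph{The classification of naturally reductive homogeneous spaces in
dimensions $n\leq6$}, Differential Geom. Appl. \textbf{39} (2015), 59--92.

\bibitem[Amb56]{ambrose}
W.~Ambrose, \emph{Parallel translation of Riemannian curvature},
Ann. of Math. (2) \textbf{64} (1956), 337--363.

\bibitem[BRZ16]{brz}
P.~Bayard, J.~Roth and B.~Zavala Jim\'enez,
\emph{Spinorial representation of submanifolds in metric Lie groups},
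arXiv:1609.06289.

\bibitem[CMS25]{cms}
I.~Castro, J.~M. Manzano and J.~S. Santiago,
\emph{Isometric immersions into three-dimensional unimodular metric Lie
groups}, arXiv:2507.16728.

\bibitem[Dan07]{daniel}
B.~Daniel, \emph{Isometric immersions into $3$-dimensional homogeneous
manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131;
arXiv:math/0503500.

\bibitem[Dan09]{product}
B.~Daniel, \emph{Isometric immersions into $\mathbb{S}^n\times\R$ and
$\mathbb{H}^n\times\R$ and applications to minimal surfaces},
Trans. Amer. Math. Soc. \textbf{361} (2009), 6255--6282.

\bibitem[ET93]{et}
J.-H. Eschenburg and R.~Tribuzy,
\emph{Existence and uniqueness of maps into affine homogeneous spaces},
Rend. Sem. Mat. Univ. Padova \textbf{89} (1993), 11--18.

\bibitem[Hic59]{hicks}
N.~Hicks, \emph{A theorem on affine connexions},
Illinois J. Math. \textbf{3} (1959), 242--254.

\bibitem[PT08]{pt}
P.~Piccione and D.~V. Tausk,
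\emph{An existence theorem for $G$-structure preserving affine immersions},
Indiana Univ. Math. J. \textbf{57} (2008), 1431--1465.

\bibitem[Sco83]{scott}
P.~Scott, \emph{The geometries of $3$-manifolds},
Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem[Ten71]{tenenblat}
K.~Tenenblat, \emph{On isometric immersions of Riemannian manifolds},
Bol. Soc. Brasil. Mat. \textbf{2} (1971), 23--36.

\bibitem[TV83]{tv}
F.~Tricerri and L.~Vanhecke,
\emph{Homogeneous structures on Riemannian manifolds},
Cambridge University Press, 1983.

\bibitem[Yu19]{yu}
C.~Yu, \emph{Developments of curves with respect to symmetric tensors and
existence of isometric immersions with prescribed second fundamental form},
arXiv:1911.07493.

\end{thebibliography}

\end{document}
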